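\documentclass[twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\ot}{\otimes}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Vecf}{\mathsf{Vec}_{\mathsf{f}}}
\newcommand{\cf}[2]{[#1\,|\,#2]}

\begin{document}
\title[A short proof of the infinitesimal FRT construction]{A short proof of the infinitesimal FRT construction and of pre-Cartier reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
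We give short proofs of the two main results of Ardizzoni, Bottegoni, Sciandra and Weber on pre-Cartier bialgebras, namely Tannaka-Krein reconstruction and the infinitesimal FRT construction. The second is deduced from the first. The axioms of an infinitesimally braided vector space $(V,c,t)$ say that $c$ and $t$ slide past a strand when crossings are given by $c(1+\hbar t)$, with $\hbar^2=0$. Hence the tensor powers of $V$ form a pre-Cartier category, and the FRT bialgebra $A(c,t)$ is reconstructed from the tensor powers of $V^*$. The argument works over any field. It does not use the classical FRT theorem, which it contains as the case $t=0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two classical ways of producing a coquasitriangular bialgebra. The FRT construction \cite{FRT}, in the form given in \cite[Section VIII.6]{Kassel}, starts from a solution $c$ of the braid equation on a finite-dimensional vector space $V$ and defines a bialgebra $A(c)$ by generators and relations. Tannaka-Krein reconstruction \cite{Ulbrich,Majid} starts from a braided category with a strong monoidal functor to finite-dimensional vector spaces. Infinitesimal braidings, introduced for symmetric categories by Cartier \cite{Cartier}, were extended to braided categories by Ardizzoni, Bottegoni, Sciandra and Weber \cite{ABSW}. The main results of their paper are infinitesimal versions of both constructions. By \cite[Theorem 4.10]{ABSW}, a second operator $t$ on $V\ot V$, compatible with $c$, determines an infinitesimal $\Rr$-form on a quotient $A(c,t)$ of $A(c)$. By \cite[Theorem 4.14]{ABSW}, an infinitesimal braiding determines an infinitesimal $\Rr$-form on the reconstructed bialgebra.

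The two theorems are proved there independently of each other. The proof of the first takes the classical FRT theorem as input. It extends the form to a free algebra by means of two actions obeying matched pair identities \cite[Lemma 3.16, Proposition 3.17]{ABSW}, and then passes to the quotient through three computations in coordinates \cite[Lemmas 4.3, 4.4 and Theorem 4.10]{ABSW}. We are not aware of any other proof. The aim of this note is to show that none of these steps is needed. Reconstruction reduces to applying a functor to the axioms, once linear forms are regarded as natural endomorphisms. The FRT theorem is then a special case of it, and the hypotheses on $(c,t)$ enter only through one identity on three strands, Lemma~\ref{lem:slide}. We use the definitions of \cite{ABSW}, but none of its results.

The general ideas behind our argument are known. Reading an infinitesimal braiding as a first-order deformation is the motivation of \cite{ABSW}, see Proposition 2.9 there. It serves as the definition in \cite[Section 4.1]{PS} for symmetric categories and in \cite[Section 4]{FGS} for braided ones. The crossing of two bundles of strands used below is the braiding of the braid category of Joyal and Street \cite{JS93}. It is also well known that the classical FRT bialgebra is reconstructed from the braid category; see \cite{JS91} and, for a general treatment, \cite{Shimizu}. The algebras $E_n$ of Section~\ref{sec:FRT} are related to the Cartier rings of \cite[Section 3.5]{ERSW}, where one goes in the opposite direction, from a pre-Cartier quasi-bialgebra to operators on tensor powers. What we add is Lemma~\ref{lem:slide} with its consequence, Proposition~\ref{prop:cat}, which brings the infinitesimal FRT theorem within reach of these ideas.

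In the rest of this section we fix notation and recall pre-Cartier categories. Section~\ref{sec:TK} contains the reconstruction theorem and Section~\ref{sec:FRT} the infinitesimal FRT construction.

\subsection{Preliminaries and notations}
We work over an arbitrary field $\Bbbk$. The category of finite-dimensional vector spaces is $\Vecf$ and the flip is $\tau$. Associativity and unit constraints are suppressed, and an identity morphism is written $\Id$ or $1$. For a bialgebra $H$ with multiplication $\mu$, the symbol $*$ is the convolution product, and linear forms are regarded as $H$-valued when necessary. For $\alpha\in(H\ot H)^*$ we put $\alpha^\op=\alpha\tau$, and $\alpha_{12},\alpha_{13},\alpha_{23}$ are the forms on $H^{\ot3}$ given by $\alpha$ on the indicated factors and by the counit $\varepsilon$ on the remaining one.

\subsection{Pre-Cartier categories}
Let $\Cc$ be a pre-additive monoidal category, with $\ot$ additive in each variable. A \emph{braiding} is a natural isomorphism $\sigma_{X,Y}\colon X\ot Y\to Y\ot X$ satisfying the hexagon equations
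\begin{equation}\label{eq:hex}
\begin{split}
\sigma_{X,Y\ot Z}&=(\Id_Y\ot\sigma_{X,Z})(\sigma_{X,Y}\ot\Id_Z),\\
\sigma_{X\ot Y,Z}&=(\sigma_{X,Z}\ot\Id_Y)(\Id_X\ot\sigma_{Y,Z}).
\end{split}
\end{equation}

\begin{definition}[{\cite[Definition 1.1]{ABSW}}]
Let $\sigma$ be a braiding and let $t_{X,Y}\colon X\ot Y\to X\ot Y$ be natural. The triple $(\Cc,\sigma,t)$ is \textbf{pre-Cartier} if
\begin{align}
t_{X,Y\ot Z}&=t_{X,Y}\ot\Id_Z+(\sigma_{X,Y}^{-1}\ot\Id_Z)(\Id_Y\ot t_{X,Z})(\sigma_{X,Y}\ot\Id_Z),\label{eq:t1}\\
t_{X\ot Y,Z}&=\Id_X\ot t_{Y,Z}+(\Id_X\ot\sigma_{Y,Z}^{-1})(t_{X,Z}\ot\Id_Y)(\Id_X\ot\sigma_{Y,Z}),\label{eq:t2}
\end{align}
and it is \textbf{Cartier} if moreover
\begin{equation}\label{eq:t3}
\sigma_{X,Y}\,t_{X,Y}=t_{Y,X}\,\sigma_{X,Y}.
\end{equation}
\end{definition}

Let $\Cc_\hbar$ be the monoidal category with the objects of $\Cc$ and with morphisms $f+\hbar g$, where $f,g$ are parallel morphisms of $\Cc$ and $\hbar^2=0$. For composable isomorphisms $u,v$ of $\Cc$ and endomorphisms $x,y$ of their respective sources, we have
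\begin{equation}\label{eq:rule}
u(1+\hbar x)\;v(1+\hbar y)=uv\big(1+\hbar(y+v^{-1}xv)\big).
\end{equation}
This gives the first-order interpretation mentioned above.

\begin{lemma}\label{lem:dual}
Let $\sigma_{X,Y}\colon X\ot Y\to Y\ot X$ be isomorphisms and let $t_{X,Y}$ be endomorphisms of $X\ot Y$ in $\Cc$. Then $(\Cc,\sigma,t)$ is pre-Cartier if and only if $\sigma(1+\hbar t)$ is a braiding of $\Cc_\hbar$.
\end{lemma}

\begin{proof}
The family $\sigma(1+\hbar t)$ is invertible. It is natural if and only if $\sigma$ and $\sigma t$ are natural, that is, if and only if $\sigma$ and $t$ are. By \eqref{eq:rule}, its hexagon equations consist of \eqref{eq:hex} in order zero and of \eqref{eq:t1}, \eqref{eq:t2} in order one.
\end{proof}

\section{Tannaka-Krein reconstruction}\label{sec:TK}

A \emph{universal $\Rr$-form} on a bialgebra $H$ is a convolution invertible $\Rr\in(H\ot H)^*$ such that
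\begin{gather}
\Rr*\mu=\mu^\op*\Rr,\label{eq:R0}\\
\Rr(\Id\ot\mu)=\Rr_{13}*\Rr_{12},\qquad \Rr(\mu\ot\Id)=\Rr_{13}*\Rr_{23}.\label{eq:R1}
\end{gather}
The pair $(H,\Rr)$ is then called \emph{coquasitriangular}, and \emph{cotriangular} if $\Rr^{-1}=\Rr^\op$.

\begin{definition}[{\cite[Definition 3.1]{ABSW}}]
An \textbf{infinitesimal $\Rr$-form} on $(H,\Rr)$ is a form $\chi\in(H\ot H)^*$ satisfying
\begin{align}
\chi*\mu&=\mu*\chi,\label{eq:chi0}\\
\chi(\Id\ot\mu)&=\chi_{12}+\Rr_{12}^{-1}*\chi_{13}*\Rr_{12},\label{eq:chi1}\\
\chi(\mu\ot\Id)&=\chi_{23}+\Rr_{23}^{-1}*\chi_{13}*\Rr_{23}.\label{eq:chi2}
\end{align}
One then calls $(H,\Rr,\chi)$ \textbf{pre-Cartier}, and \textbf{Cartier} if moreover
\begin{equation}\label{eq:chi3}
\Rr*\chi=\chi^\op*\Rr.
\end{equation}
\end{definition}

Let $\Cc$ be a monoidal category and $\omega\colon\Cc\to\Vecf$ a strong monoidal functor. As usual, $\Cc$ is taken essentially small so that the reconstructed bialgebra exists. We identify $\omega(X\ot Y)$ with $\omega X\ot\omega Y$, and the image of the unit object with $\Bbbk$, through the structure isomorphisms of $\omega$. The axioms of a monoidal functor then say that $\omega(f\ot g)=\omega f\ot\omega g$ and that $\omega$ sends the constraints of $\Cc$ to those of $\Vecf$.

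We recall the \emph{reconstructed bialgebra} $B$, see \cite{JS91,Ulbrich}. It is spanned by symbols $\cf{\xi}{x}$, bilinear in $\xi\in(\omega X)^*$ and $x\in\omega X$ for each object $X$, subject to
\begin{equation}\label{eq:rel}
\cf{\xi\circ\omega f}{x}=\cf{\xi}{(\omega f)(x)}\qquad\text{for } f\colon X\to Y,\ \xi\in(\omega Y)^*,\ x\in\omega X.
\end{equation}
With dual bases $(e_i)$, $(e^i)$ of $\omega X$ and $(\omega X)^*$, its structure maps are
\begin{equation}\label{eq:B}
\begin{gathered}
\cf{\xi}{x}\cf{\eta}{y}=\cf{\xi\ot\eta}{x\ot y},\\
\Delta\cf{\xi}{x}=\sum_i\cf{\xi}{e_i}\ot\cf{e^i}{x},\qquad\varepsilon\cf{\xi}{x}=\xi(x).
\end{gathered}
\end{equation}
The product respects \eqref{eq:rel} because $f\ot\Id$ and $\Id\ot f$ are morphisms of $\Cc$. The coproduct does because $\sum_i(\omega f)(e_i)\ot e^i=\sum_j d_j\ot(d^j\circ\omega f)$ for dual bases $(d_j)$, $(d^j)$ attached to $Y$. Through the coactions $x\mapsto\sum_ie_i\ot\cf{e^i}{x}$, the space $B$ represents the functor $M\mapsto\mathrm{Nat}(\omega,\omega\ot M)$, which is the description used in \cite{ABSW}. The following lemma is standard.

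\begin{lemma}\label{lem:forms}
The formula
\[
\alpha\big(\cf{\xi_1}{x_1}\ot\cdots\ot\cf{\xi_n}{x_n}\big)
=(\xi_1\ot\cdots\ot\xi_n)\big(\alpha_{X_1,\dots,X_n}(x_1\ot\cdots\ot x_n)\big)
\]
identifies the convolution algebra $(B^{\ot n})^*$ with the algebra of natural endomorphisms of $\omega X_1\ot\cdots\ot\omega X_n$. For $\beta\in B^*$ and $\alpha\in(B\ot B)^*$ we have
\begin{align*}
(\beta\mu)_{X,Y}&=\beta_{X\ot Y},&(\alpha^\op)_{X,Y}&=\tau\,\alpha_{Y,X}\,\tau,\\
(\alpha(\Id\ot\mu))_{X,Y,Z}&=\alpha_{X,Y\ot Z},&(\alpha(\mu\ot\Id))_{X,Y,Z}&=\alpha_{X\ot Y,Z}.
\end{align*}
On $\omega X\ot\omega Y\ot\omega Z$ we have $\alpha_{12}=\alpha_{X,Y}\ot\Id$, $\alpha_{23}=\Id\ot\alpha_{Y,Z}$ and
\begin{equation}\label{eq:13}
\alpha_{13}=\tau_{12}(\Id\ot\alpha_{X,Z})\tau_{12}=\tau_{23}(\alpha_{X,Z}\ot\Id)\tau_{23},
\end{equation}
where $\tau_{12}=\tau\ot\Id$ and $\tau_{23}=\Id\ot\tau$.
\end{lemma}

\begin{proof}
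Since the $\omega X_k$ are finite-dimensional, a multilinear form in the $\xi_k$ and $x_k$ is the same as an endomorphism $\alpha_{X_1,\dots,X_n}$. A family of such forms respects \eqref{eq:rel} in the $k$-th argument exactly when these endomorphisms are natural in $X_k$. Convolution becomes composition: for $n=1$,
\[
(\alpha*\beta)\cf{\xi}{x}=\sum_i\xi(\alpha_Xe_i)\,e^i(\beta_Xx)=\xi(\alpha_X\beta_Xx),
\]
and for general $n$ one uses a tensor product of bases. The other formulas are read off from the product and the counit in \eqref{eq:B}.
\end{proof}

We can now prove \cite[Theorem 4.14]{ABSW}. The assertions about $\Rr$ are classical \cite[Section 9.4]{Majid}; we include their proof to keep the note self-contained.

\begin{theorem}[Reconstruction]\label{thm:TK}
Let $(\Cc,\sigma)$ be a pre-additive braided monoidal category, $\omega\colon\Cc\to\Vecf$ an additive strong monoidal functor and $t_{X,Y}\colon X\ot Y\to X\ot Y$ a natural transformation. Define $\Rr,\chi\in(B\ot B)^*$ by
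\[
\tau\,\Rr_{X,Y}=\omega(\sigma_{X,Y}),\qquad\chi_{X,Y}=\omega(t_{X,Y}).
\]
Then $(B,\Rr)$ is coquasitriangular, and cotriangular if $\sigma$ is a symmetry. The form $\chi$ satisfies \eqref{eq:chi0}, and
\begin{enumerate}
\item[$i)$] \eqref{eq:t1} implies \eqref{eq:chi1};
\item[$ii)$] \eqref{eq:t2} implies \eqref{eq:chi2};
\item[$iii)$] \eqref{eq:t3} implies \eqref{eq:chi3}.
\end{enumerate}
In particular, if $(\Cc,\sigma,t)$ is (pre-)Cartier, then so is $(B,\Rr,\chi)$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:forms} throughout. The form $\Rr$ is invertible because $\sigma$ is. Moreover $(\Rr^\op*\Rr)_{X,Y}=\omega(\sigma_{Y,X}\sigma_{X,Y})$, which is the identity if $\sigma$ is a symmetry. For any $\beta\in B^*$, naturality of $\beta$ with respect to $\sigma_{X,Y}$ and $t_{X,Y}$ reads
\[
\tau\Rr_{X,Y}\,\beta_{X\ot Y}=\beta_{Y\ot X}\,\tau\Rr_{X,Y},\qquad
\chi_{X,Y}\,\beta_{X\ot Y}=\beta_{X\ot Y}\,\chi_{X,Y}.
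\]
These are \eqref{eq:R0} and \eqref{eq:chi0} composed with $\beta$. Since $\beta$ is arbitrary, \eqref{eq:R0} and \eqref{eq:chi0} hold. Finally, applying $\omega$ to the equations \eqref{eq:hex}, \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3} gives, in this order,
\begin{align*}
\tau_{23}\tau_{12}\,\Rr_{X,Y\ot Z}&=\tau_{23}(\Id\ot\Rr_{X,Z})\tau_{12}\,\Rr_{12},\\
\tau_{12}\tau_{23}\,\Rr_{X\ot Y,Z}&=\tau_{12}(\Rr_{X,Z}\ot\Id)\tau_{23}\,\Rr_{23},\\
\chi_{X,Y\ot Z}&=\chi_{12}+\Rr_{12}^{-1}\,\tau_{12}(\Id\ot\chi_{X,Z})\tau_{12}\,\Rr_{12},\\
\chi_{X\ot Y,Z}&=\chi_{23}+\Rr_{23}^{-1}\,\tau_{23}(\chi_{X,Z}\ot\Id)\tau_{23}\,\Rr_{23},\\
\tau\Rr_{X,Y}\,\chi_{X,Y}&=\chi_{Y,X}\,\tau\Rr_{X,Y}.
\end{align*}
By \eqref{eq:13}, the first two lines are \eqref{eq:R1} and the next two are \eqref{eq:chi1} and \eqref{eq:chi2}. The last line is \eqref{eq:chi3}.
\end{proof}

\section{Infinitesimal FRT construction}\label{sec:FRT}

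Let $V$ be a finite-dimensional vector space. For an operator $f$ on $V\ot V$ we write $f_k$ for its action on the factors $k$ and $k+1$ of a tensor power of $V$. Note that $f_k$ and $g_l$ commute whenever $|k-l|\geq2$.

\begin{definition}[{\cite[Definition 4.5]{ABSW}}]\label{def:ibv}
Let $c,t\in\End(V\ot V)$ with $c$ invertible. The triple $(V,c,t)$ is an \textbf{infinitesimally braided vector space} if, on $V^{\ot3}$,
\begin{gather}
c_1c_2c_1=c_2c_1c_2,\label{eq:V1}\\
c_2t_1c_2^{-1}=c_1^{-1}t_2c_1=c_2^{-1}t_1c_2=c_1t_2c_1^{-1}=:s,\label{eq:V2}\\
[t_1+s,t_2]=0=[t_2+s,t_1].\label{eq:V3}
\end{gather}
\end{definition}

\subsection{The category of tensor powers}
Fix such a triple. Let $E_n$ be the unital subalgebra of $\End(V^{\ot n})$ generated by the $c_k^{\pm1}$ and $t_k$, for $1\leq k<n$. Let $\Cc(V)$ be the category with objects $0,1,2,\dots$, in which $\End(n)=E_n$ and the only morphism between distinct objects is zero. It is pre-additive and strict monoidal, with $\ot$ given by the sum of integers and the tensor product of operators. In $\Cc(V)_\hbar$ we consider the crossing
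\[
b:=c\,(1+\hbar t).
\]

\begin{lemma}\label{lem:slide}
For $f\in\{c,t\}$ we have
\begin{equation}\label{eq:slide}
b_1b_2\,f_1=f_2\,b_1b_2,\qquad b_2b_1\,f_2=f_1\,b_2b_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\{i,j\}=\{1,2\}$. By \eqref{eq:rule} and \eqref{eq:V2},
\[
b_ib_j=c_ic_j\big(1+\hbar(t_j+s)\big).
\]
The sum $t_j+s$ commutes with $t_i$ by \eqref{eq:V3}. It commutes with $c_i$ because, by \eqref{eq:V2}, conjugation by $c_i$ exchanges its two summands. It remains to see that $c_ic_jf_i=f_jc_ic_j$. For $f=c$ this is \eqref{eq:V1}, and for $f=t$ we have $c_ic_jt_i=c_isc_j=t_jc_ic_j$ by \eqref{eq:V2}.
\end{proof}

\begin{proposition}\label{prop:cat}
The category $\Cc(V)$ has a pre-Cartier structure with $\sigma_{1,1}=c$ and $t_{1,1}=t$.
\end{proposition}

\begin{proof}
Let $b_{m,n}$ be the operator which crosses $m$ strands over $n$ strands, that is, the product of the entries of the $m\times n$ array
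\[
\begin{matrix}
b_n&\cdots&b_2&b_1\\
b_{n+1}&\cdots&b_3&b_2\\
\vdots&&\vdots&\vdots\\
b_{m+n-1}&\cdots&b_{m+1}&b_m
\end{matrix}
\]
read row by row, with $b_{m,n}=1$ if $mn=0$. Reading column by column gives the same product. Indeed, two entries change order only if one lies strictly below and strictly to the left of the other, and then their indices differ by at least $2$. Cutting an array between two rows, or between two columns, therefore gives the hexagon equations
\[
b_{l+m,n}=(b_{l,n}\ot\Id_m)(\Id_l\ot b_{m,n}),\qquad
b_{l,m+n}=(\Id_m\ot b_{l,n})(b_{l,m}\ot\Id_n).
\]

For naturality, let $f\in\{c,t\}$. For $p\leq k<q$, Lemma~\ref{lem:slide} applied to the factors $k,k+1,k+2$ gives
\[
(b_p\cdots b_q)\,f_k=f_{k+1}\,(b_p\cdots b_q),\qquad
(b_q\cdots b_p)\,f_{k+1}=f_k\,(b_q\cdots b_p),
\]
the crossings other than $b_k$ and $b_{k+1}$ being passed by commutation. Applying the first identity to each of the $n$ columns, and the second to each of the $m$ rows, we obtain
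\[
b_{m,n}\,f_k=f_{n+k}\,b_{m,n}\quad(1\leq k<m),\qquad
b_{m,n}\,f_{m+k}=f_k\,b_{m,n}\quad(1\leq k<n).
\]
The same then holds for $f=c^{-1}$. Hence $b_{m,n}(g\ot h)=(h\ot g)b_{m,n}$ for all $g\in E_m$ and $h\in E_n$.

The constant term $\sigma_{m,n}$ of $b_{m,n}$ is a product of operators $c_k$, so it is invertible in $E_{m+n}$. Thus $b_{m,n}=\sigma_{m,n}(1+\hbar t_{m,n})$ for some $t_{m,n}\in E_{m+n}$. We have shown that this is a braiding of $\Cc(V)_\hbar$, and Lemma~\ref{lem:dual} concludes the proof.
\end{proof}

\begin{remark}
Conversely, for invertible $c$, the identities \eqref{eq:slide} imply all the axioms of Definition~\ref{def:ibv}, cf.\ \cite[Proposition 4.11]{ABSW}. Put $s_j=c_j^{-1}t_ic_j$ for $\{i,j\}=\{1,2\}$. In order zero, \eqref{eq:slide} gives \eqref{eq:V1} and $s_j=c_it_jc_i^{-1}$. In order one it says that $t_j+s_j$ commutes with $c_i$ and $t_i$. Thus $t_j+s_j=c_i^{-1}(t_j+s_j)c_i=s_i+t_j$, so that $s_1=s_2$, and \eqref{eq:V2}, \eqref{eq:V3} follow.
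\end{remark}

\subsection{The bialgebra $A(c,t)$}
Choose a basis $(v_i)$ of $V$, with dual basis $(v^i)$. For $f\in\End(V\ot V)$ write $f(v_i\ot v_j)=f_{ij}^{k\ell}\,v_k\ot v_\ell$, with summation over repeated indices. By definition, $A(c,t)$ is the algebra with generators $T_i^j$ and relations
\begin{equation}\label{eq:RTT}
f_{ij}^{pq}\,T_p^kT_q^\ell=T_i^pT_j^q\,f_{pq}^{k\ell},\qquad f\in\{c,t\}.
\end{equation}
It is a quotient of the FRT algebra $A(c)=A(c,0)$. The next statement contains \cite[Theorem 4.10]{ABSW}.

\begin{theorem}[Infinitesimal FRT]\label{thm:FRT}
Let $(V,c,t)$ be a finite-dimensional infinitesimally braided vector space. Then $A(c,t)$ is a bialgebra with $\Delta(T_i^j)=T_i^k\ot T_k^j$ and $\varepsilon(T_i^j)=\delta_i^j$. It has a unique universal $\Rr$-form $\Rr$ and a unique infinitesimal $\Rr$-form $\chi$ such that
\[
\Rr(T_i^k\ot T_j^\ell)=c_{ji}^{k\ell},\qquad\chi(T_i^k\ot T_j^\ell)=t_{ij}^{k\ell}.
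\]
The form $\Rr$ is induced by the corresponding form on $A(c)$.
\end{theorem}

\begin{proof}
Transposition preserves \eqref{eq:V1}, permutes the four terms of \eqref{eq:V2} and changes the signs of the commutators in \eqref{eq:V3}. Hence $(V^*,c^*,t^*)$ is infinitesimally braided, and $\Cc(V^*)$ is pre-Cartier by Proposition~\ref{prop:cat}. The functor $\omega\colon\Cc(V^*)\to\Vecf$, which sends $n$ to $(V^*)^{\ot n}$ and each operator to itself, is additive and strong monoidal. Theorem~\ref{thm:TK} yields a pre-Cartier coquasitriangular bialgebra $(B,\Rr,\chi)$.

We claim that $B=A(c,t)$. Before \eqref{eq:rel} is imposed, the symbols $\cf{\xi}{x}$ span $\bigoplus_nV^{\ot n}\ot(V^*)^{\ot n}$. By \eqref{eq:B} this is the free algebra on the elements $T_i^j:=\cf{v_i}{v^j}$, with $\Delta$ and $\varepsilon$ as stated. The operators for which \eqref{eq:rel} holds are closed under linear combinations, composition and inversion, so it suffices to impose \eqref{eq:rel} for the $f^*_r$ with $f\in\{c,t\}$. For $f^*$ itself, with $\xi=v_i\ot v_j$ and $x=v^k\ot v^\ell$, it is precisely \eqref{eq:RTT}. For $f_r^*$ acting on $(V^*)^{\ot n}$, it is \eqref{eq:RTT} multiplied on the left and on the right by arbitrary monomials of lengths $r-1$ and $n-r-1$. This proves the claim. On generators we find
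\begin{align*}
\Rr(T_i^k\ot T_j^\ell)&=\big\langle v_i\ot v_j,\,\tau c^*(v^k\ot v^\ell)\big\rangle=c_{ji}^{k\ell},\\
\chi(T_i^k\ot T_j^\ell)&=\big\langle v_i\ot v_j,\,t^*(v^k\ot v^\ell)\big\rangle=t_{ij}^{k\ell}.
\end{align*}

For uniqueness, let $\Rr$ and $\chi$ be any forms as in the statement. By \eqref{eq:R1}, the forms $\Rr(-\ot1)$ and $\Rr(1\ot-)$ are invertible convolution idempotents, hence equal to $\varepsilon$. Evaluating \eqref{eq:chi1} on $a\ot1\ot1$ and \eqref{eq:chi2} on $1\ot1\ot a$ then gives $\chi(a\ot1)=0=\chi(1\ot a)$. Both legs of the coproduct of a monomial have the length of that monomial. By induction on the total length, \eqref{eq:R1} therefore determines $\Rr$ on all pairs of monomials from its values on generators, and then \eqref{eq:chi1}, \eqref{eq:chi2} determine $\chi$. For $\Rr$ this argument uses only invertibility and \eqref{eq:R1}. So it also shows that the pullback of $\Rr$ to $A(c)$ is the form obtained for $t=0$.
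\end{proof}

\begin{example}
Let $t=\lambda\,\Id$ with $\lambda\in\Bbbk$, so that $A(c,t)=A(c)$. Since $b_{m,n}$ consists of $mn$ crossings, it equals $(1+\lambda\hbar)^{mn}\sigma_{m,n}$. Thus $t_{m,n}=\lambda mn\,\Id$, and \eqref{eq:t3} holds. We recover the Cartier structure of \cite[Proposition 4.12]{ABSW}, given by $\chi(a\ot a')=\lambda mn\,\varepsilon(aa')$ for monomials $a$ and $a'$ of lengths $m$ and $n$.
\end{example}

\end{document}
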